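\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Mov}{\operatorname{Mov}}
\newcommand{\ab}{\Aut(\Qbar)}
\newcommand{\abI}{\Aut_I(\Qbar)}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\bfc}{\boldsymbol{c}}
\newcommand{\bfd}{\boldsymbol{d}}
\newcommand{\bfz}{\boldsymbol{0}}
\newcommand{\set}[2]{\{#1 : #2\}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cl}[1]{\overline{\langle #1\rangle}}
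\newcommand{\res}{\mathbin{\upharpoonright}}

\begin{document}

\title[Elementarity in the absolute Galois group of $\Q$]{Turing ideals and elementarity in the\\absolute Galois group of $\Q$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The automorphisms of $\Qbar$ whose degrees lie in a Turing ideal $I$ form a
subgroup of $\Gal(\Qbar/\Q)$. Miller showed that for Scott ideals this subgroup
is elementary for a restricted class of formulas. We determine, at every
quantifier level, exactly which ideals give elementarity. The subgroup is
$\Sigma_1$-elementary if and only if $I$ is a Scott ideal. For $n\geq 1$ it is
$\Sigma_{n+1}$-elementary if and only if $I$ defines a $\beta_n$-model. Hence it
is fully elementary if and only if $I$ defines an elementary submodel of
second-order arithmetic. We also show that distinct ideals give nonisomorphic
groups, and that the first-order theory of the abstract group $\Gal(\Qbar/\Q)$ is
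computably isomorphic to true second-order arithmetic.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The absolute Galois group $G=\ab$ of the rational numbers is uncountable, but it
acts on a computable field, and so each of its elements has a Turing degree.
Bounding the degrees produces many dense subgroups. To each Turing ideal $I$ there
corresponds the group
$$ G_I=\abI=\set{g\in G}{\deg(g)\in I},$$
the smallest of these being the group $G_{\bfz}$ of computable automorphisms. Every
$G_I$ maps onto the Galois group of every finite Galois extension of $\Q$. One
would like to know when a first-order statement in the language of groups can tell
$G_I$ apart from $G$.

This question is due to Miller \cite{M23}. His main theorem says that if $I$ is a
Scott ideal, then $G_I$ is elementary in $G$ for the $\Sigma_2$-separated
sentences. These have the form $\exists\vec x\,\forall\vec y\,(\alpha\wedge\varphi)$,
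where $\varphi$ is positive and $\alpha$ is built from inequations by $\wedge$ and
$\vee$. He proved the same for existential sentences, and asked whether the
results extend to all $\Sigma_2$ sentences and beyond. He also asked whether the
Scott hypothesis is needed, whether $G_{\bfz}$ and $G$ are elementarily equivalent,
and how the group $G_{\bfd}$ of $\bfd$-computable automorphisms depends on $\bfd$.
Kundu and Miller showed that square roots in $G$ cannot be computed uniformly (see
\cite[Theorem 6.1]{M23}), which left open whether each computable square has a
computable square root. Block \cite{B24} then studied profinite permutation groups
in general. He obtained full elementarity from Scott ideals for groups with
\emph{orbit independence}, which are direct products of finite groups, and he built
a profinite group in which a computable square has no computable square root.
Neither result applies to $G$.

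Here we solve the elementarity problem for $G$ at every quantifier level. Let
$\M_I$ be the $\omega$-model, in the language of second-order arithmetic, whose
sets are those with degree in $I$, and let $\M$ be the full standard model. Write
$\preceq_n$ for elementarity for $\Sigma_n$ formulas with parameters. Our main
result, Theorem \ref{thm:main}, is that
\begin{align*}
G_I\preceq_1 G &\iff I\text{ is a Scott ideal},\\
G_I\preceq_{n+1} G &\iff \M_I\text{ is a $\beta_n$-model}\qquad(n\geq 1),\\
G_I\preceq G &\iff \M_I\preceq\M.
\end{align*}
(A $\beta_n$-model is an $\omega$-model that is correct about $\Sigma^1_n$
statements. The Appendix reviews these notions.) Thus Miller's hypothesis is
necessary, and his conclusion does not extend to all $\Sigma_2$ sentences. The
arithmetical automorphisms, suggested in \cite{M23} as a likely elementary
subgroup, are not even $\Sigma_2$-elementary. We will also see that the single
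formula ``$x$ is a square'' detects the Scott ideals.

The proofs rest on an embedding theorem, given in Section \ref{sec:presenting}:
every computable projective profinite group embeds computably into $G$ as a
malnormal subgroup. Malnormality lets us calculate centralizers in $G$ without
leaving the subgroup. In Section \ref{sec:coding} we embed a metabelian group whose
commutators encode relations among sets of integers, and obtain a translation
between $G_I$ and $\M_I$ that preserves the number of quantifier blocks. Section
\ref{sec:elementarity} deduces the main theorem. Section \ref{sec:definability}
gives sharp bounds on the complexity of definable sets, confirming a conjecture in
\cite{M23}, and shows that $\Sigma_2$ formulas need not have Borel Skolem
functions. In Section \ref{sec:theories} we eliminate the parameters from the
coding. It follows that $G_I$ determines $I$, that no $G_{\bfd}$ is elementarily
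equivalent to $G$, and that the theory of $G$ is as complicated as true
second-order arithmetic.

Several ingredients have precedents. Realizing wreath products by Hilbert's
Irreducibility Theorem is a standard method of field arithmetic \cite{FJ08}.
Normalizers of randomly generated subgroups of $G$ were studied by Jarden,
Chatzidakis, and Geyer and Jarden (see \cite{GJ88}), and our embedding imitates the
malnormality of the factors of a free profinite product, proved by Herfort and
Ribes \cite{HR85}. For the symmetric group on $\omega$, Morozov \cite{Mo97} showed
that the subgroup of $\bfd$-computable elements determines $\bfd$. Section
\ref{sec:theories} depends on Geyer's theorem \cite{G69} on the abelian subgroups
of $G$.

\section{Presenting subgroups of $\ab$}
\label{sec:presenting}

We use the presentation of $G$ from \cite[\S 2]{M23}. Fix a computable copy of
$\Qbar$ and a computable tower $\Q=K_0\subseteq K_1\subseteq\cdots$ of finite
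Galois extensions with union $\Qbar$. As an oracle, $g\in G$ is the sequence of its
restrictions $g\res K_n$. The group operations are computable, and equality is
$\Pi^0_1$. One can effectively list the finite Galois extensions of $\Q$ inside
$\Qbar$, along with their Galois groups and restriction maps. We allow the set of
all degrees as a Turing ideal, so that $G$ is one of the groups $G_I$. Our
conventions are $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$, with
$[x,y_1,\ldots,y_k]=[[x,y_1,\ldots,y_{k-1}],y_k]$.

Following \cite{L81,Sm81}, a \emph{computable profinite group} is the inverse limit
$H$ of a computable sequence of finite groups $H_k$ and surjections
$H_{k+1}\to H_k$. An element of $H$ is identified with the sequence of its images.
Homomorphisms between profinite groups are assumed continuous in this section.

\begin{defn}
A profinite group $H$ is \emph{projective} if, for each surjection $E'\to E$ of
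finite groups, every homomorphism $H\to E$ lifts to $E'$. A subgroup $H$ of $G$ is
\emph{malnormal} if $H\cap gHg^{-1}=1$ for all $g\in G\setminus H$.
\end{defn}

A profinite group is projective if and only if its Sylow $p$-subgroups are free
pro-$p$ groups for every prime $p$; see \cite[\S\S 7.6--7.7]{RZ10}. In particular,
projective groups are torsion-free. A malnormal subgroup contains the centralizer
in $G$ of each of its nontrivial elements.

For a finite group $E$ and a finite nonempty set $\Omega$, let $W(E,\Omega)$ be the
wreath product $\operatorname{Sym}(\Omega)^E\rtimes E$. We view it as the group of
those permutations $w$ of $E\times\Omega$ for which there is some $\pi(w)\in E$ with
$$ w(\{\sigma\}\times\Omega)=\{\pi(w)\sigma\}\times\Omega
\quad\text{for all }\sigma\in E.$$
The first lemma is well known.

\begin{lemma}
\label{lemma:Hilbert}
Let $L/\Q$ be a finite Galois extension with group $E$, and let $\Omega$ be finite
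and nonempty. There are a Galois extension $L'/\Q$ containing $L$ and an
isomorphism $\Gal(L'/\Q)\cong W(E,\Omega)$ under which restriction to $L$ becomes
$\pi$.
\end{lemma}
\begin{proof}
Let $m=|\Omega|$, let $\alpha_1,\ldots,\alpha_d$ be a basis of $L$ over $\Q$, and
take indeterminates $\vec t=(t_{ij})$ for $1\leq i\leq d$ and $0\leq j<m$. For
$\sigma\in E$ put
$$ f_\sigma(Z)=Z^m+\sum_{j<m}\Big(\sum_i\sigma(\alpha_i)t_{ij}\Big)Z^j.$$
The matrix $(\sigma(\alpha_i))$ is invertible. So the $dm$ nonleading coefficients
of these polynomials are algebraically independent over $L$ and generate
$L(\vec t\,)$. The splitting field $\widetilde L$ of $\prod_\sigma f_\sigma$ over
$L(\vec t\,)$ therefore has degree $(m!)^d$. The product has coefficients in
$\Q(\vec t\,)$, so $\widetilde L$ is Galois over $\Q(\vec t\,)$, of degree $d(m!)^d$.

Label the roots of $f_\sigma$ by $\{\sigma\}\times\Omega$. An automorphism
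restricting to $\tau$ on $L$ carries the roots of $f_\sigma$ to those of
$f_{\tau\sigma}$. This embeds $\Gal(\widetilde L/\Q(\vec t\,))$ into $W(E,\Omega)$,
compatibly with the maps to $E$, and the two groups have the same order. By
Hilbert's Irreducibility Theorem, some rational specialization of $\vec t$
preserves the Galois group (see \cite[\S 13.1]{FJ08}). Extend it to a place of
$\widetilde L$ that is the identity on $L$, and let $L'$ be the residue field.
\end{proof}

\begin{lemma}
\label{lemma:step}
Let $\varphi:\Gamma\to E$ be a homomorphism of finite groups, with kernel $N$. There
is an injective homomorphism $\psi:\Gamma\to W(E,N)$ with $\pi\circ\psi=\varphi$ and
with the following property. If $w\in W(E,N)$ and $h\in\Gamma$ satisfy
$\pi(w)\notin\varphi(\Gamma)$ and $w\psi(h)w^{-1}\in\psi(\Gamma)$, then $h^{|E|}=1$.
\end{lemma}
\begin{proof}
Let $E_0=\varphi(\Gamma)$, and identify the set $\Gamma$ with $E_0\times N$ by a
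bijection whose first coordinate is $\varphi$. Let $\psi(h)$ act on $E_0\times N$ as
left translation by $h$, and on the rest of $E\times N$ by
$(\sigma,\nu)\mapsto(\varphi(h)\sigma,\nu)$. This is a faithful action lifting
$\varphi$. For each nontrivial $h\in N$, the set of points moved by $\psi(h)$ is
exactly $E_0\times N$.

Suppose that $w\psi(h)w^{-1}=\psi(h')$ and $h^{|E|}\neq 1$. Then $h^{|E|}$ and
$(h')^{|E|}$ are nontrivial elements of $N$ whose images are conjugate by $w$. Hence
$w$ preserves $E_0\times N$. This gives $\pi(w)E_0=E_0$, so $\pi(w)\in E_0$.
\end{proof}

We now alternate Lemma \ref{lemma:step} with lifting. Projectivity guarantees that
no choice made along the way has to be withdrawn, which is why the result is
computable.

\begin{thm}
\label{thm:embed}
For every computable projective profinite group $H$, there is a continuous
embedding $\varphi:H\to G$ with malnormal image, such that $\varphi(h)\equiv_T h$
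for all $h\in H$.
\end{thm}
\begin{proof}
We compute a tower of finite Galois extensions $L_s\supseteq K_s$ of $\Q$ and
compatible homomorphisms $\varphi_s:H\to E_s=\Gal(L_s/\Q)$. Each $\varphi_s$ is
given as a homomorphism on some $H_k$. Begin with $L_0=\Q$.

At stage $s+1$, find $k\geq s$ such that $\varphi_s$ factors through $H_k$ and
\begin{equation}
\label{eq:torsion}
\text{every $h\in H_k$ with $h^{|E_s|}=1$ has trivial image in $H_s$.}
\end{equation}
Such a $k$ exists, since otherwise compactness would give a nontrivial $h\in H$ with
$h^{|E_s|}=1$. Apply Lemma \ref{lemma:step} to $H_k\to E_s$, and search for a field
$L'_s\supseteq L_s$ and an isomorphism as in Lemma \ref{lemma:Hilbert}. We obtain an
embedding $\psi_s:H_k\to\Gal(L'_s/\Q)$ lifting $\varphi_s$. Put
$L_{s+1}=L'_sK_{s+1}$. By projectivity, the resulting map $H\to\Gal(L'_s/\Q)$ lifts
to some $\varphi_{s+1}:H\to E_{s+1}$. Any lift factors through some $H_l$, so we can
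find one by searching. This ends the stage.

Let $\varphi$ be the limit of the $\varphi_s$. Clearly $\varphi(h)\leq_T h$. Since
$\psi_s$ is injective, $\varphi(h)\res L'_s$ effectively determines the image of $h$
in $H_s$. So $\varphi$ is injective and $h\leq_T\varphi(h)$.

Finally, suppose that $g\notin\varphi(H)$ and $g\varphi(h)g^{-1}\in\varphi(H)$. As
$\varphi(H)$ is closed, $g\res L_s\notin\varphi_s(H)$ for all large $s$. For any such
$s$, Lemma \ref{lemma:step} applies with $w=g\res L'_s$, and shows that $h^{|E_s|}$
is trivial in the group $H_k$ chosen at stage $s+1$. By \eqref{eq:torsion}, $h$ is
trivial in $H_s$. Since $s$ can be arbitrarily large, $h=1$.
\end{proof}

\section{Relating $\ab$ to second-order arithmetic}
\label{sec:coding}

One projective group will carry all of the coding in this section. Let $F$ range
over the finite nonempty subsets of $\omega$. By Dirichlet's theorem we may
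computably choose pairwise distinct odd primes $q_n$ (for $n\in\omega$) and $p_F$
such that $p_F\equiv 1\pmod{q_n}$ whenever $n\in F$. (At step $n$, choose $q_n$ and
then the $p_F$ with $\max F=n$.) For $n\in F$, use Hensel's Lemma to compute an
element $\zeta_{F,n}\in\Z_{p_F}^\times$ of order $q_n$. Define
$$ A=\prod_F\Z_{p_F},\qquad B=\prod_n\Z_{q_n},\qquad H=A\rtimes B,$$
where, for $y=(y_n)_n\in B$, the map $x\mapsto x^y$ multiplies the $F$-coordinate of
$x\in A$ by
$$\chi_F(y)=\prod_{n\in F}\zeta_{F,n}^{\,y_n}.$$
This $H$ is a computable profinite group, being the limit of the groups
$$\Big(\prod_{\max F<k}\Z/p_F^k\Z\Big)\rtimes\prod_{n<k}\Z/q_n^k\Z.$$
Its nontrivial Sylow subgroups have the form $\Z_p$, so it is projective. Using
Theorem \ref{thm:embed}, we regard $H$ from now on as a malnormal subgroup of $G$,
written multiplicatively.

For $X\subseteq\omega$, let $b_X\in B$ have coordinate $1$ at each $n\in X$ and $0$
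elsewhere, and put $b=b_\omega$. Define $a_\F\in A$ in the same way for each family
$\F$ of finite nonempty sets. For $y\in B$ let
$$ S(y)=\set{n}{y_n\not\equiv 0\bmod q_n}.$$
Then $S(b_X)=X$, and we have $b_X\leq_T X$, $a_\F\leq_T\F$, and $S(y)\leq_T y$.

\begin{lemma}
\label{lemma:commutator}
The centralizer of $b$ in $G$ is $B$. For $z_1,\ldots,z_r\in B$,
$$ [a_\F,z_1,\ldots,z_r]\neq 1\iff
\text{some $F\in\F$ meets each of }S(z_1),\ldots,S(z_r).$$
\end{lemma}
\begin{proof}
For fixed $F$ the elements $\zeta_{F,n}$ have distinct prime orders, so
$\chi_F(z)\neq 1$ if and only if $F$ meets $S(z)$. The displayed commutator lies in
$A$. Its $F$-coordinate is $\prod_j(\chi_F(z_j)-1)$ if $F\in\F$, and $0$ otherwise.
As $\Z_{p_F}$ is a domain, the equivalence follows. Also $\chi_F(b)\neq 1$ for every
$F$, so $b$ commutes with no nontrivial element of $A$. Its centralizer in $H$ is
therefore $B$, and by malnormality so is its centralizer in $G$.
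\end{proof}

We give each set variable $X_i$ its own column of $\omega$. Identify $\omega$ with
$\omega\times\omega$ by a computable pairing, and let $c_i=b_{\{i\}\times\omega}$.

\begin{defn}
An element $y\in B$ is an \emph{$i$-code} if $S(y)\cap S(c_iy^{-1})=\emptyset$. It
\emph{codes} the set $X=\set{n}{\la i,n\ra\in S(y)}$.
\end{defn}

The condition says that, modulo $q_m$, the coordinate $y_m$ is $0$ or $1$ when $m$
lies in column $i$, and is $0$ otherwise. Hence an $i$-code $y$ for $X$ has
\begin{equation}
\label{eq:code}
S(y)=\{i\}\times X\quad\text{and}\quad S(c_iy^{-1})=\{i\}\times(\omega\setminus X).
\end{equation}
By Lemma \ref{lemma:commutator}, with $\F$ the family of singletons, the $i$-codes
are defined by the two equations $[y,b]=1$ and $[a_\F,y,c_iy^{-1}]=1$, whose
parameters are computable. Every code for $X$ computes $X$, and $X$ computes the
code $b_{\{i\}\times X}$. So the sets with an $i$-code in $G_I$ are exactly the sets
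in $\M_I$.

The next lemma removes two number quantifiers at the cost of one existential block.
This is what makes our level-by-level results exact.

\begin{lemma}
\label{lemma:Sigma2}
For each $\Sigma^0_2$ formula $P(X_1,\ldots,X_k)$, there is a formula
$$ P^*(y_1,\ldots,y_k)=\exists z_1\exists z_2\exists z_3\,\delta(\vec y,\vec z\,),$$
where $\delta$ is a conjunction of equations and one inequation with computable
parameters, such that the following holds for every Turing ideal $I$. If
$y_i\in G_I$ is an $i$-code for $X_i$ for each $i$, then $P(\vec X)$ is true if and
only if $G_I\models P^*(\vec y\,)$.
\end{lemma}
\begin{proof}
Call a condition on set variables \emph{basic} if it has the form
$$ R\cap(Y_1\times\cdots\times Y_r)=\emptyset,$$
where $R\subseteq\omega^r$ is computable, each $Y_j$ is a variable $X_{i_j}$ or its
complement, and the indices $i_1,\ldots,i_r$ are distinct. Given such a condition,
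form the computable family
$$\F=\big\{\{\la i_1,n_1\ra,\ldots,\la i_r,n_r\ra\}:(n_1,\ldots,n_r)\in R\big\}.$$
Let $w_j$ be $y_{i_j}$ or $c_{i_j}y_{i_j}^{-1}$, according as $Y_j$ is $X_{i_j}$ or
its complement. By \eqref{eq:code} and Lemma \ref{lemma:commutator}, the single
equation $[a_\F,w_1,\ldots,w_r]=1$ expresses the condition in terms of codes.

View $\vec X$ as an infinite sequence over the alphabet $\{0,1\}^k$, and identify
finite strings over this alphabet with natural numbers. Write $P(\vec X)$ as
$\exists m\,\forall s\,R_0(m,\vec X\res s)$, with $R_0$ computable. Consider the
following conditions on three further sets $U$, $V$, and $W$.
\begin{enumerate}
\item The empty string lies in $U$, and $V\subseteq U$.
\item If $\sigma\in U$, then $\sigma^\frown\vec X(|\sigma|)\in V$.
\item $R_0(m,\sigma)$ holds for all $m\in W$ and $\sigma\in U$.
\item $W\neq\emptyset$.
\end{enumerate}
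Conditions (1) and (2) put every $\vec X\res s$ into $U$, so the four together imply
$P(\vec X)$. Conversely, if $m$ witnesses $P(\vec X)$, then they are satisfied by
$W=\{m\}$ and $U=V=\set{\vec X\res s}{s\in\omega}$. These sets are computable from
$\vec X$, and so have codes in $G_I$.

Condition (1) is a conjunction of two basic conditions, (3) is basic, and (4) is the
negation of a basic condition. Condition (2) is a conjunction of basic conditions,
one for each letter $\epsilon\in\{0,1\}^k$. The one for $\epsilon$ says that no tuple
$(\sigma,\sigma^\frown\epsilon,|\sigma|,\ldots,|\sigma|)$ lies in
$$U\times(\omega\setminus V)\times Y_1\times\cdots\times Y_k,$$
where $Y_i$ is $X_i$ if $\epsilon_i=1$ and is its complement otherwise. Let $\delta$
say that $z_j$ is a $(k+j)$-code for $j=1,2,3$, and that the three sets coded
satisfy (1)--(4).
\end{proof}

\begin{defn}
A formula of second-order arithmetic is $\E_1$ if it has the form
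$\exists\vec X\,P$ with $P$ a $\Sigma^0_2$ formula. It is $\E_{n+1}$ if it has the
form $\exists\vec X\,\neg\theta$ with $\theta$ an $\E_n$ formula. The blocks of set
quantifiers may be empty.
\end{defn}

Number parameters can be replaced by numerals, so we consider only formulas whose
free variables are set variables. To translate in the other direction, fix a
computable surjection $X\mapsto g_X$ from $2^\omega$ onto $G$ with a computable right
inverse. For instance, if $g_X\res K_n$ has $r$ extensions to $K_{n+1}$, let the sum
modulo $r$ of the next $r$ bits of $X$ select one of them. This map carries the sets
of $\M_I$ onto $G_I$.

\begin{prop}
\label{prop:translate}
Let $n\geq 1$. The following translations are independent of the Turing ideal $I$.
\begin{enumerate}
\item For each $\E_n$ formula $\theta(X_1,\ldots,X_k)$, there is a $\Sigma_n$ formula
$\theta^*$ of group theory, with computable parameters, such that
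$$\M_I\models\theta(\vec X)\iff G_I\models\theta^*(\vec y\,)$$
whenever each $y_i\in G_I$ is an $i$-code for $X_i$.
\item For each $\Sigma_n$ formula $\varphi(x_1,\ldots,x_k)$ of group theory, one can
effectively find an $\E_n$ formula $\varphi^\circ$ such that, for all $\vec X$ in
$\M_I$,
$$G_I\models\varphi(g_{X_1},\ldots,g_{X_k})\iff\M_I\models\varphi^\circ(\vec X).$$
\end{enumerate}
\end{prop}
\begin{proof}
For (1), give all the set variables distinct indices. Replace the $\Sigma^0_2$ matrix
$P$ by $P^*$, and each quantifier over $X_i$ by a quantifier over $i$-codes. Being an
$i$-code is quantifier-free, and the quantifiers of $P^*$ join the innermost
existential block, so the result is $\Sigma_n$. For (2), replace quantifiers over the
group by quantifiers over sets. A quantifier-free statement about the $g_{X_i}$ is a
Boolean combination of $\Pi^0_1$ statements about the $X_i$, and hence is
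$\Sigma^0_2$.
\end{proof}

\section{Turing ideals and elementarity}
\label{sec:elementarity}

For ideals $I\subseteq J$, we write $G_I\preceq_n G_J$ if every $\Sigma_n$ sentence
with parameters from $G_I$ has the same truth value in the two groups. Computable
parameters lie in every $G_I$, so Proposition \ref{prop:translate} gives a criterion
for this, with no closure hypothesis on either ideal.

\begin{cor}
\label{cor:transfer}
Let $I\subseteq J$ be Turing ideals and let $n\geq 1$. Then $G_I\preceq_n G_J$ if and
only if $\M_I$ and $\M_J$ agree on all $\E_n$ sentences with parameters from $\M_I$.
\qed
\end{cor}

When $J$ contains all degrees, the criterion takes a familiar form. The ``if''
direction of (1) below is \cite[Theorem 4.2]{M23}.

\begin{thm}
\label{thm:main}
Let $I$ be a Turing ideal.
\begin{enumerate}
\item $\abI\preceq_1\ab$ if and only if $I$ is a Scott ideal.
\item For each $n\geq 1$, $\abI\preceq_{n+1}\ab$ if and only if $\M_I$ is a
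$\beta_n$-model.
\item $\abI\preceq\ab$ if and only if $\M_I\preceq\M$.
\end{enumerate}
\end{thm}
\begin{proof}
An $\E_1$ formula $\theta(\vec Y)$ says that, for some $m$, there is a path through a
certain binary tree $T_m^{\vec Y}$, computable uniformly from $m$ and $\vec Y$. In
the model given by any Scott ideal, including $\M$, it is therefore equivalent to the
$\Sigma^0_2$ formula ``some $T_m^{\vec Y}$ is infinite.'' It follows that each
$\E_{n+1}$ formula is equivalent, in all of these models, to one and the same
$\Sigma^1_n$ formula.

If $I$ is a Scott ideal, then by the first paragraph $\M_I$ and $\M$ agree on $\E_1$
sentences. Conversely, ``$T$ has a path'' is $\E_1$ for binary trees $T$, so such
agreement makes $I$ a Scott ideal. Corollary \ref{cor:transfer} now gives (1).

If $\M_I$ is a $\beta_n$-model, then $I$ is a Scott ideal, since having a path is a
$\Sigma^1_1$ property. By the first paragraph, $\M_I$ and $\M$ agree on $\E_{n+1}$
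sentences, and so $G_I\preceq_{n+1}G$.

Conversely, suppose that $G_I\preceq_{n+1}G$. Then $G_I\preceq_2 G$, so $\M_I$ and
$\M$ agree on $\E_2$ sentences. The relation $Y=X'$ is $\Pi^0_2$, which makes
$\exists Y\,(Y=X')$ an $\E_2$ formula. Hence $I$ is closed under the jump. By Fact
\ref{fact:normal}, each $\Sigma^1_1$ formula is then equivalent in both $\M_I$ and
$\M$ to a single $\E_2$ formula, and so each $\Sigma^1_n$ formula is equivalent in
both to a single $\E_{n+1}$ formula. By Corollary \ref{cor:transfer}, $\M_I$ is a
$\beta_n$-model. This proves (2), and (3) follows by letting $n$ vary.
\end{proof}

The proof locates the failure of $\Sigma_2$-elementarity just outside Miller's
separated class. Whenever $\M_I$ is not a $\beta_1$-model, it gives a sentence
$$\exists y\,\big[\gamma(y)\wedge\forall z_1\forall z_2\forall z_3\,
\big(\delta(y,\vec z\,)\to w(y,\vec z\,)=1\big)\big],$$
with parameters from $G_I$, that is true in $G$ and false in $G_I$. Here $\gamma$ and
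$\delta$ are conjunctions of equations and $w$ is a word. Only one clause mixes
equations with inequations.

\begin{cor}
\label{cor:examples}
For each $n\geq 1$, there is an ideal $I$ with $G_I\preceq_n G$ and
$G_I\not\preceq_{n+1}G$. For $n=1$, one may take the arithmetical degrees, the
hyperarithmetical degrees, or any Scott ideal not closed under the jump. On the other
hand, $G$ is the directed union of its countable elementary subgroups of the form
$G_I$.
\end{cor}
\begin{proof}
The first two assertions follow from Theorem \ref{thm:main} and Fact
\ref{fact:beta}. For the third, every countable family of sets lies in a countable
elementary submodel of $\M$, and every elementary submodel has the form $\M_I$.
\end{proof}

We next sharpen part (1) of the theorem to the formula considered by Kundu and
Miller. For $X=\emptyset$, the following result shows that the behavior of Block's
specially constructed group \cite{B24} occurs in $G$ itself.

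\begin{thm}
\label{thm:squares}
For every $X\subseteq\omega$, there is an $X$-computable $f\in G$ which is a square in
$G$, and all of whose square roots have PA-degree relative to $X$.
\end{thm}
\begin{proof}
We use a second projective group. Let $\ell_0,m_0,\ell_1,m_1,\ldots$ be the odd
primes in order. Let $P_n$ be the free pro-$\ell_n$ group on generators $x_{n,j}$ for
$j\in\Z/m_n\Z$. Put $P=\prod_nP_n$ and $Q=\prod_n\Z_{m_n}$, and let $T\cong\Z_2$ have
topological generator $t$. Form
$$ H^*=P\rtimes(Q\rtimes T),$$
where $t$ inverts $Q$, and $Q\rtimes T$ permutes the generators by
$$ t\,x_{n,j}\,t^{-1}=x_{n,-j},\qquad y\,x_{n,j}\,y^{-1}=x_{n,j+y_n}\quad(y\in Q).$$
The element $t^2$ is central. The Sylow subgroups of $H^*$ are the conjugates of the
groups $P_n$, $\Z_{m_n}$, and $T$, so $H^*$ is projective.

To see that $H^*$ is computable, let $P_{n,k}$ be the quotient of $P_n$ by the common
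kernel of all its homomorphisms to $\ell_n$-groups of order at most $k$. This kernel
is characteristic. The quotient can be computed, as the subgroup of a finite product
generated by the images of the $x_{n,j}$. Then $H^*$ is the limit of the groups
$$\Big(\prod_{n<k}P_{n,k}\Big)\rtimes
\Big(\Big(\prod_{n<k}\Z/m_n^k\Z\Big)\rtimes\Z/2^k\Z\Big).$$
By Theorem \ref{thm:embed}, we may regard $H^*$ as a malnormal subgroup of $G$.

For $i\in\{0,1\}$ let $U_i=\set{n}{\Phi_n^X(n)\!\downarrow\,=i}$. Define $c\in P$ to
have $n$-th coordinate $x_{n,i}^{\ell_n^s}$ if $n$ enters $U_i$ at stage $s$, and
trivial $n$-th coordinate if $n\notin U_0\cup U_1$. All $\ell_n^s$-th powers vanish
in $P_{n,k}$ once $s\geq k$, so $c\leq_T X$. Let $f=ct^2$.

Choose $y\in Q$ with $y_n=2i$ for all $n\in U_i$ and $i\in\{0,1\}$. Then $yt$
commutes with $c$, and $(yt)^2=t^2$. The finite quotients of $P$ have odd order, so
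the closed subgroup generated by $c$ contains a square root $d$ of $c$. Thus
$(dyt)^2=f$.

Now let $g\in G$ be any square root of $f$. It commutes with $f\neq 1$, and so lies
in $H^*$. Since $T$ is torsion-free and abelian, $g$ has image $t$ in $T$. Hence
$g\in Pzt$ for some $z\in Q$, and $z\leq_T g$. Moreover, $g$ commutes with
$c=ft^{-2}$. The abelianization of $P_n$ is the free $\Z_{\ell_n}$-module on the
$x_{n,j}$, and conjugation by $g$ permutes this basis by $j\mapsto z_n-j$. If
$n\in U_i$, then it fixes a nonzero multiple of the basis vector $x_{n,i}$, which
forces $z_n\equiv 2i\pmod{m_n}$. Therefore the $g$-computable set
$\set{n}{z_n\not\equiv 0\bmod m_n}$ contains $U_1$ and is disjoint from $U_0$. Fact
\ref{fact:PA} finishes the proof.
\end{proof}

\begin{cor}
\label{cor:Scott}
For a Turing ideal $I$, the following are equivalent.
\begin{enumerate}
\item $I$ is a Scott ideal.
\item $G_I$ is elementary in $G$ for $\Sigma_2$-separated sentences.
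\item $G_I$ is elementary in $G$ for positive sentences.
\item Every element of $G_I$ that is a square in $G$ is a square in $G_I$.
\end{enumerate}
\end{cor}
\begin{proof}
The implication from (1) to (2) is \cite[Theorem 4.6]{M23}. Clearly (2) implies (3)
and (3) implies (4). Theorem \ref{thm:squares} shows that (4) implies (1).
\end{proof}

\section{Definable sets and Skolem functions for $\ab$}
\label{sec:definability}

Miller observed that existential formulas define $\Sigma^0_2$ subsets of $G^m$,
relative to their parameters. He conjectured that some existential, universal, or
$\Sigma_2$-separated formula defines a set that is not $\Pi^0_1$ in its parameters
\cite[\S 5]{M23}. We can give the exact complexity at every level. Completeness here
refers to continuous reductions.

\begin{thm}
\label{thm:definable}
Let $n\geq 1$. Relative to their parameters, $\Sigma_1$ formulas define $\Sigma^0_2$
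sets in $G$, and $\Sigma_{n+1}$ formulas define $\Sigma^1_n$ sets. With computable
parameters, some $\Sigma_1$ formula defines a $\boldsymbol{\Sigma}^0_2$-complete
subset of $G$, and some $\Sigma_{n+1}$ formula defines a
$\boldsymbol{\Sigma}^1_n$-complete subset.
\end{thm}
\begin{proof}
We saw in proving Theorem \ref{thm:main} that, in $\M$, the $\E_1$ formulas define
exactly the $\Sigma^0_2$ sets, and the $\E_{n+1}$ formulas define exactly the
$\Sigma^1_n$ sets. Proposition \ref{prop:translate}(2) gives the upper bounds. Each of
these lightface classes contains a subset of $2^\omega$ that is complete for the
boldface class. If $\theta(X_1)$ defines that subset, then the continuous map
$X\mapsto b_{\{1\}\times X}$ reduces it to the set defined by $\theta^*$.
\end{proof}

A \emph{generalized Skolem function} for $\exists\vec z\,\psi(\vec y,\vec z\,)$ is a
function that sends each tuple $\vec y$ to a witness $\vec z$, whenever there is one.
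For $\Sigma_2$-separated formulas, \cite[Theorem 6.6]{M23} supplies such functions
that are superapproximable, meaning that the jump of the output is uniformly
limit-computable from the input. In particular they are Borel. For general
$\Sigma_2$ formulas even this weaker conclusion fails.

\begin{cor}
Some $\Sigma_2$ formula has no Borel generalized Skolem function in $G$.
\end{cor}
\begin{proof}
Let $\exists\vec z\,\psi(y,\vec c,\vec z\,)$ define a complete analytic set, with
$\psi$ universal and $\vec c$ the parameters. The relation defined by $\psi$ is Borel.
If $\mathfrak G$ were a Borel generalized Skolem function, then the complete analytic
set would equal the Borel set
$\set{y}{G\models\psi(y,\vec c,\mathfrak G(y,\vec c\,))}$.
\end{proof}

\section{Theories and isomorphism types}
\label{sec:theories}

So far we have used particular computable parameters. To compare the groups $G_I$
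abstractly, we need a first-order condition on a tuple of parameters which ensures
that it interprets $\M_I$. An arbitrary tuple need not come from our group $H$, and
might interpret a nonstandard model of arithmetic. We will exclude this by showing
that the standard cut is computably enumerable in the tuple, and that all such
enumerable sets are coded in $G_I$.

We need two classical facts about $G$. By the Artin--Schreier theorem, its elements
of finite order have order at most $2$. By Geyer's theorem \cite[Satz 2.3]{G69},
\emph{every closed abelian subgroup of $G$ is procyclic}.

Write $\cl{g}$ for the closed subgroup generated by $g$. It consists of the powers
$g^\lambda$ with $\lambda\in\widehat\Z=\prod_p\Z_p$, and $g^\lambda$ is uniformly
computable from $g$ and $\lambda$. In particular, $g$ uniformly computes its
components $g_{(p)}$ in the Sylow subgroups of $\cl{g}$. Put
$$ N(u)=\set{y\in G}{[u^y,u]=1},\qquad
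\Mov_u(y)=\set{p\text{ prime}}{[u_{(p)},y]\neq 1}.$$

\begin{lemma}
\label{lemma:normalizer}
For each $u\in G$, the set $N(u)$ is the normalizer of $\cl{u}$. For $y,z\in N(u)$
and $\lambda\in\widehat\Z$, the following hold.
\begin{enumerate}
\item $[u,y,z]\neq 1$ if and only if $\Mov_u(y)$ meets $\Mov_u(z)$.
\item $[u^\lambda,y]\neq 1$ if and only if $\lambda_p\neq 0$ for some
$p\in\Mov_u(y)$.
\item If $z\in\cl{y}$, then $\Mov_u(z)\subseteq\Mov_u(y)$. Moreover,
$\Mov_u(y)=\bigcup_q\Mov_u(y_{(q)})$.
\end{enumerate}
\end{lemma}
\begin{proof}
The normalizer is clearly contained in $N(u)$. If $y\in N(u)$, then $u$ and $u^y$ lie
in a procyclic group, by Geyer's theorem. In each $\Gal(K_n/\Q)$ their images have
the same order and lie in a cyclic group, so they generate the same subgroup. Hence
$\cl{u^y}=\cl{u}$.

If $\cl{u_{(p)}}$ is infinite, then it is isomorphic to $\Z_p$, and $y\in N(u)$ acts
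on it by a unit $\chi_p(y)$. Otherwise it has order at most $2$, so $y$ acts
trivially, and we set $\chi_p(y)=1$. Thus $\Mov_u(y)=\set{p}{\chi_p(y)\neq 1}$. The
$p$-components of the commutators in (1) and (2) are the powers of $u_{(p)}$ with
exponents $(\chi_p(y)-1)(\chi_p(z)-1)$ and $\lambda_p(\chi_p(y)-1)$, which proves
both claims. Part (3) holds because centralizers are closed subgroups, and the
$y_{(q)}$ generate $\cl{y}$ topologically.
\end{proof}

Fix an ideal $I$ and a tuple $\vec e=(v,u_0,u_1,u_2,u_3)$ from $G_I$. The following
definitions are first-order in $(G_I,\vec e\,)$. Let $C$ be the centralizer of $v$ in
$G_I$. For $y,z\in C$, write $y\sim z$ if $[u_0,y,z]\neq 1$. Let
$$ D=\set{y\in C}{y\sim y\ \wedge\
(\forall z,z'\in C)\,(y\sim z\wedge y\sim z'\to z\sim z')}.$$
If $C\subseteq N(u_0)$, then $\sim$ is symmetric by Lemma \ref{lemma:normalizer}, and
hence is an equivalence relation on $D$. In that case put $\N=D/{\sim}$. Call
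$x\in G_I$ \emph{admissible} if, for $y\in D$, the truth of $[x,y]\neq 1$ depends only
on the class of $y$. Let $Y_x\subseteq\N$ be the set of classes for which it is true.
A subset of $\N$ is \emph{represented} if both it and its complement have the form
$Y_x$ with $x$ admissible. Quantifiers over represented sets can be expressed by
quantifiers over pairs of group elements.

The \emph{standard tuple} has $v=b$ and $u_j=a_{\F_j}$, where
\begin{align*}
\F_0&=\set{\{n\}}{n\in\omega}, & \F_1&=\set{\{n,n+1\}}{n\in\omega},\\
\F_2&=\set{\{m,n,m+n\}}{0<m<n}, & \F_3&=\set{\{n,n^2\}}{n\geq 2}.
\end{align*}
It is computable. For this tuple, Lemma \ref{lemma:commutator} shows that
$C=B\cap G_I$ and that $y\sim z$ means $S(y)\cap S(z)\neq\emptyset$. As each
$b_{\{n\}}$ lies in $C$, the set $D$ consists of those $y\in C$ for which $S(y)$ is a
singleton. So $\N$ is identified with $\omega$. Every computable set $X$ is
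represented, because $X=Y_x$ for $x=a_{\set{\{n\}}{n\in X}}$.

We can also define arithmetic from the standard tuple. The inequation
$[u_1,y,z]\neq 1$ defines the relation $|m-n|\leq 1$, and thus the relation of being
neighbors, $|m-n|=1$. Zero is the only number with exactly one neighbor. We have
$m\leq n$ if and only if $m$ belongs to every represented set that contains $0$ and
contains the neighbors of each of its elements other than $n$. For $0<m<n<k$, the
inequation $[u_2,y,z,z']\neq 1$ defines $m+n=k$. The other cases of addition follow
from commutativity, $0+n=n$, and the fact that $m+m$ is the predecessor of $m+(m+1)$.
For $2\leq n<k$, the inequation $[u_3,y,z]\neq 1$ defines $n^2=k$. Finally,
$(m+n)^2=m^2+n^2+mn+mn$ defines multiplication. Writing out these definitions gives
formulas $\mathrm{Add}(y,z,z';\vec e\,)$ and $\mathrm{Mult}(y,z,z';\vec e\,)$ of group
theory that do not depend on $I$.

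\begin{defn}
\label{defn:good}
A tuple $\vec e$ is \emph{good} in $G_I$ if it satisfies the following conditions.
\begin{enumerate}
\item[(G1)] $C\subseteq N(u_0)$.
\item[(G2)] Every $y\in D$ has $y\sim v$.
\item[(G3)] For each $z\in C$ with $z\sim z$, some $y\in D$ has $y\sim z$ and
$y\not\sim vy^{-1}$.
\item[(G4)] $\mathrm{Add}$ and $\mathrm{Mult}$ respect $\sim$ on $D$, and make $\N$
the nonnegative part of a discretely ordered commutative ring. For $y,z\in D$, we
have $[u_1,y,z]\neq 1$ if and only if their classes differ by at most $1$.
\item[(G5)] There are admissible $x_0,x_1,x_2$ with $Y_{x_i}=\set{3k+i}{k\in\N}$.
\item[(G6)] If $x$ is admissible, and $Y_x$ contains $0$ and is closed under
successor, then $Y_x=\N$.
\end{enumerate}
\end{defn}

Goodness is expressed by a single first-order formula, independent of $I$. The
standard tuple is good in every $G_I$. For (G3), take $y=b_{\{n\}}$ with $n\in S(z)$;
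the other conditions are immediate from the description above.

\begin{prop}
\label{prop:good}
If $\vec e$ is good in $G_I$, then $\N$ together with its represented subsets is
isomorphic to $\M_I$.
\end{prop}
\begin{proof}
Write $\Mov$ for $\Mov_{u_0}$, so that $y\sim z$ means that $\Mov(y)$ meets $\Mov(z)$.
Say that a set is \emph{$I$-c.e.}\ if it is c.e.\ in some degree in $I$. All the
components $v_{(q)}$ lie in $C$. The relation $p\in\Mov(v_{(q)})$ is c.e.\ in
$\vec e$, and hence so is the set of primes
$$\Lambda=\set{q}{\Mov(v_{(q)})\neq\emptyset}.$$

\emph{Step 1: $v_{(q)}\in D$ for all $q\in\Lambda$, and every class in $\N$ contains
such an element.} Given $q\in\Lambda$, apply (G3) to $z=v_{(q)}$ to get $y\in D$, and
put $w=vy^{-1}$. The elements $w$ and $y$ commute, so by Geyer's theorem they lie in
a procyclic group. The closed subgroups of its Sylow $q$-subgroup form a chain. Hence
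$v_{(q)}=w_{(q)}y_{(q)}$ lies in $\cl{w}$ or in $\cl{y}$, and $\Mov(v_{(q)})$ is
contained in $\Mov(w)$ or in $\Mov(y)$. The former is impossible, since $\Mov(y)$
meets $\Mov(v_{(q)})$ and does not meet $\Mov(w)$. So
$\Mov(v_{(q)})\subseteq\Mov(y)$. Now any two elements of $C$ related by $\sim$ to
$v_{(q)}$ are related to $y$, and hence to each other. Thus $v_{(q)}\in D$. For the
second claim, (G2) and Lemma \ref{lemma:normalizer}(3) show that each $y\in D$ has
$y\sim v_{(q)}$ for some $q$, necessarily in $\Lambda$.

We therefore have a surjection $\nu:\Lambda\to\N$, sending $q$ to the class of
$v_{(q)}$.

\emph{Step 2: if $\Lambda'\subseteq\Lambda$ is $I$-c.e., then $\nu(\Lambda')=Y_x$ for
some admissible $x$.} The set $Z=\bigcup_{q\in\Lambda'}\Mov(v_{(q)})$ is $I$-c.e. Put
$\lambda_p=p^s$ if $p$ enters $Z$ at stage $s$, and $\lambda_p=0$ if $p\notin Z$. The
first $k$ stages of the enumeration determine $\lambda_p$ modulo $p^k$. So the degree
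of $\lambda$ lies in $I$, and $x=u_0^\lambda$ belongs to $G_I$. By Lemma
\ref{lemma:normalizer}(2), an element $y\in D$ has $[x,y]\neq 1$ if and only if
$\Mov(y)$ meets $Z$. This holds if and only if $y\sim v_{(q)}$ for some
$q\in\Lambda'$, as required.

\emph{Step 3: $\N$ is standard.} Fix $r_0\in\Lambda$ with $\nu(r_0)=0$. Join
$q,q'\in\Lambda$ by an edge if $[u_1,v_{(q)},v_{(q')}]\neq 1$. This graph is c.e.\ in
$\vec e$, and so is the connected component $\Lambda'$ of $r_0$. By (G4) and the
surjectivity of $\nu$, the set $\nu(\Lambda')$ is exactly the standard part of $\N$.
By Step 2 and (G6), it is all of $\N$. We now identify $\N$ with $\omega$.

\emph{Step 4: the sets $Y_x$ are exactly the $I$-c.e.\ sets.} Take $x_0,x_1,x_2$ as in
(G5). Given $r_n\in\Lambda$ with $\nu(r_n)=n$, let $i$ be the residue of $n+1$ modulo
$3$. Search for some $r_{n+1}\in\Lambda$ that is joined to $r_n$ and has
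$[x_i,v_{(r_{n+1})}]\neq 1$. These two conditions say exactly that
$\nu(r_{n+1})=n+1$, so the search succeeds. The sequence $(r_n)$ is computable from
$\vec e,x_0,x_1,x_2$. For admissible $x$, it follows that
\begin{equation}
\label{eq:Yx}
Y_x=\set{n}{[x,v_{(r_n)}]\neq 1}\text{ is c.e.\ in }(\vec e,x_0,x_1,x_2,x).
\end{equation}
Conversely, if $X$ is $I$-c.e., apply Step 2 to $\set{r_n}{n\in X}$.

So a set is represented if and only if it and its complement are both $I$-c.e. Since
$I$ is an ideal, this holds if and only if its degree lies in $I$.
\end{proof}

\begin{thm}
\label{thm:theories}
Let $I$ and $J$ be Turing ideals.
\begin{enumerate}
\item The theories of $G_I$ and $\M_I$ are computably isomorphic.
\item $G_I\equiv G_J$ if and only if $\M_I\equiv\M_J$.
\item $G_I$ has an elementary embedding into $G_J$ if and only if $I\subseteq J$ and
$\M_I\preceq\M_J$. In that case the inclusion is elementary.
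\item $G_I$ and $G_J$ are isomorphic as abstract groups if and only if $I=J$.
\end{enumerate}
\end{thm}
\begin{proof}
To a sentence $\theta$ of second-order arithmetic, assign the sentence of group theory
saying that some good tuple interprets a model of $\theta$. Good tuples exist, so by
Proposition \ref{prop:good} this sentence holds in $G_I$ if and only if
$\M_I\models\theta$. Proposition \ref{prop:translate}(2) translates in the other
direction. Both translations are effective and independent of $I$, and both can be
made injective by padding. This proves (2), and (1) follows by Myhill's Isomorphism
Theorem.

An elementary embedding $G_I\to G_J$ carries a good tuple to a good tuple. By
Proposition \ref{prop:good}, it induces an elementary embedding $\M_I\to\M_J$. The
latter fixes each natural number, and hence each set. So $I\subseteq J$ and
$\M_I\preceq\M_J$. Conversely, these conditions make the inclusion elementary, by
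Corollary \ref{cor:transfer}. This proves (3). For (4), apply (3) to an isomorphism
and to its inverse.
\end{proof}

\begin{cor}
The theory of $\ab$ is computably isomorphic to true second-order arithmetic, and the
theory of $G_{\bfz}$ to true first-order arithmetic. One sentence holds in every
$G_{\bfd}$ and fails in $\ab$. If $\bfc\neq\bfd$, then $G_{\bfc}\not\cong G_{\bfd}$.
\end{cor}
\begin{proof}
Apply Theorem \ref{thm:theories}. For $G_{\bfz}$, note that quantifiers over computable
sets can be replaced by quantifiers over their indices. The distinguishing sentence is
the translation of ``some set computes every set.''
\end{proof}

The interpretation also constrains elementary subgroups that do not come from ideals.

\begin{cor}
Let $\Gamma$ be any elementary subgroup of $\ab$. Every set $X\subseteq\omega$ definable
in $\M$ without parameters is computable from finitely many elements of $\Gamma$. In
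particular, $\Gamma$ contains an automorphism that is not hyperarithmetical.
\end{cor}
\begin{proof}
In $G$ there are a good tuple $\vec e$, elements $x_0,x_1,x_2$ as in (G5), and
admissible $x,x'$ with $Y_x=X$ and $Y_{x'}=\omega\setminus X$. As $X$ is definable, this
is a first-order property of these elements, so they may be chosen in $\Gamma$. By
\eqref{eq:Yx}, together they compute $X$. For the last claim, let $X$ be a complete
$\Pi^1_1$ set.
\end{proof}

\section{Questions}
\label{sec:questions}

Our exact count of quantifiers uses computable parameters, and eliminating them
through Definition \ref{defn:good} costs further quantifiers. So we have not determined
the complexity of the individual levels of the parameter-free theory of $G$. Is the
existential theory decidable? Is the $\Sigma_2$ theory $\Sigma^1_1$-complete?

The interpretation of arithmetic also uses only a small part of $G$, and it does not
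define the action of an arbitrary automorphism on $\Qbar$. Is any proper open subgroup
of $G$ definable with parameters? Must an elementary subgroup containing $G_{\bfz}$ have
the form $G_I$? If so, Theorem \ref{thm:main} would classify all such subgroups.

\section{Appendix: Scott ideals and $\beta_n$-models}
\label{sec:appendix}

We collect the standard logical facts used above. General references are \cite{H15}
and \cite{S09}.

\subsection{Scott ideals}

A \emph{Turing ideal} is a nonempty set of degrees closed downwards and under finite
joins. A degree is a \emph{PA-degree relative to $X$} if it computes a path through each
infinite $X$-computable subtree of $2^{<\omega}$. An ideal $I$ is a \emph{Scott ideal}
if it contains a PA-degree relative to each of its members. Equivalently, each infinite
binary tree in $\M_I$ has a path in $\M_I$.

\begin{fact}
\label{fact:PA}
If a set contains $\set{n}{\Phi_n^X(n)\!\downarrow\,=1}$ and is disjoint from
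$\set{n}{\Phi_n^X(n)\!\downarrow\,=0}$, then it has PA-degree relative to $X$.
\end{fact}

\subsection{$\beta_n$-models}

The structure $\M_I$ consists of $(\omega,+,\cdot,0,1,<)$ and the sets with degree in
$I$, with the membership relation. It is a \emph{$\beta_n$-model} if it agrees with $\M$
on all $\Sigma^1_n$ sentences with parameters from $\M_I$. By the Tarski--Vaught test,
$\M_I\preceq\M$ if and only if $\M_I$ is a $\beta_n$-model for every $n$.

If $I$ is closed under the jump, then $\M_I$ satisfies $\mathbf{ACA}_0$, which proves
Kleene's normal form theorem for $\Sigma^1_1$ formulas \cite[Lemma V.1.4]{S09}.
Replacing the function quantifier in the normal form by a quantifier over its graph
gives the following.

\begin{fact}
\label{fact:normal}
For each $\Sigma^1_1$ formula $\theta(\vec X)$, there is a $\Pi^0_2$ formula
$P(\vec X,Y)$ such that $\theta$ is equivalent to $\exists Y\,P$ in $\M_I$, for every
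ideal $I$ closed under the jump.
\end{fact}

\begin{fact}
\label{fact:beta}
Every $\beta_1$-model is closed under the jump. The arithmetical degrees and the
hyperarithmetical degrees form Scott ideals that do not give $\beta_1$-models. For each
$n\geq 1$, some $\beta_n$-model is not a $\beta_{n+1}$-model.
\end{fact}

The second assertion follows from Kleene's example of a computable subtree of
$\omega^{<\omega}$ having paths but no hyperarithmetical path. The third is due to
Mummert and Simpson \cite{MS04}.

\end{document}
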